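\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\Sa}{\mathbf{S}}
\newcommand{\hole}{\square}
\newcommand{\ot}[3]{#1\langle #2,#3\rangle}
\newcommand{\prop}[2]{\par\medskip\noindent{\sc #1.} {\it #2}\par\medskip}
\newcommand{\proof}{\noindent{\sc Proof. }}
\newcommand{\qed}{\hfill$\dashv$\par\medskip}

\begin{document}

\title{Exact Coherence for Star-Autonomous Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a necessary and sufficient condition for an arrow of the
free star-autonomous category to be determined by its Kelly--Mac Lane graph,
with no restriction on the units. Deciding this property is coNP-complete,
whereas equality of arrows is known to be PSPACE-complete. We also give the
optimal bound on the failure of coherence: at most $k!$ arrows of a given type
share a graph, where $k$ is the number of negative units in the type, and $k$
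may be replaced by a smaller invariant of the graph. The coherence theorem of
Do\v sen and Petri\'c is a special case.
\end{abstract}

\noindent{\it Keywords\/}: star-autonomous categories, categorial coherence,
multiplicative units, permutation of inferences, computational complexity

\section{Introduction}

Kelly and Mac Lane proved in \cite{KM71} that two canonical arrows of the same
type in a symmetric monoidal closed category are equal when they have the same
graph, provided the unit occurs in the type only in a restricted way. Do\v sen
and Petri\'c \cite{DP06} obtained the counterpart of this for star-autonomous
categories. They showed that graphs determine the arrows between objects each
of which is isomorphic either to a unit or to a formula without units. Some
restriction is necessary: the identity and the symmetry of $\bot\wedge\bot$
differ, and so do the two sides of the triple-dual diagram of \cite{KM71}.
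Noncommuting diagrams in closed categories were analysed by Voreadou
\cite{V77}.

Another approach is to enrich the graphs. In \cite{BCST96}, \cite{LS06} and
\cite{H12}, arbitrary arrows of the free star-autonomous category are
represented by proof nets in which negative units are attached by jumps, taken
modulo rewiring of the jumps. This makes equality of arrows decidable, and
Heijltjes and Houston \cite{HH16} proved that it is PSPACE-complete. Canonical
nets are known for fragments. Di Donna and Tortora de Falco \cite{DT25} treat
a fragment that keeps negative units away from tensors, and Acclavio,
Heijltjes and Hughes \cite{AHH26} treat the intuitionistic fragment. These
results do not say for which classical arrows the graph alone suffices, and we
know of no earlier sharp estimate of how many arrows can share a graph.

Our aim is to settle these two questions for all types. \emph{Exact Coherence}
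characterizes the arrows determined by their graphs. It rests on a procedure
that, in polynomial time, either exhibits in an arrow a twist like the
symmetry of $\bot\wedge\bot$, or finds inclusions that describe all the
derivations of that arrow. \emph{Factorial Coherence} says that at most $z!$
arrows share a graph of \emph{rank} $z$, and that this is optimal. The rank is
computable in polynomial time; it is at most $\max(k,1)$ when there are $k$
negative units, and at most one more than the number of tensors. Equality of
arrows is moreover fixed-parameter tractable in the rank. Finally, we prove
that being determined by the graph is coNP-complete. So no exact criterion can
be checked in polynomial time unless $\mathrm{P}=\mathrm{NP}$.

We assume the known description of arrows by cut-free derivations, stated in
Section 2, and the NP-completeness of the clique problem \cite{K72}. Several
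of our tools have precedents. Contraction is a step of Danos's contractibility
\cite{D90}, and moving attachments to leaves goes back to \cite{H12}. Our sign
is a version of the parity of \cite{HH16}. Tight terms are akin to the
kingdoms of \cite{BW95} and to the maximal jumps of \cite{AHH26}, except that
here polarities are not given and must be found. The Orientation Lemma uses
the implication graph of \cite{APT79}.

Sections 2--4 reduce the arrows with a given graph to classes of binary trees.
Section 5 introduces tight terms. The two coherence theorems are in Sections 6
and 7, and the complexity result is in Section 8.

\section{The category $\Sa$}

As in \cite{DP06}, let $\Sa$ be the free symmetric linearly distributive
category with negation generated by an infinite set of letters; this is a
presentation of the free star-autonomous category. Its objects are the
formulae built from letters with $\top$, $\bot$, $\neg$, $\wedge$ and $\vee$.
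Here $\wedge$ is the tensor, with unit $\top$, and $\vee$ is the par, with
unit $\bot$. The functor $G$ from $\Sa$ to \emph{Br} assigns to an arrow
$f\colon A\vdash B$ its \emph{graph}, which is a pairing of the occurrences of
letters in $A$ and $B$. The \emph{fibre} of $f$ is the set of arrows
$g\colon A\vdash B$ with $Gg=Gf$. We say that $f$ is \emph{determined by its
graph} when its fibre is $\{f\}$.

The \emph{sequent} of the type $A\vdash B$ consists of the negation normal
forms of $\neg A$ and $B$. Its \emph{derivations} are built from the axioms
$\vdash p,\neg p$ and $\vdash\top$ by the rules
\[
\frac{\vdash\Gamma}{\vdash\Gamma,\bot}\qquad\quad
\frac{\vdash\Gamma,C,D}{\vdash\Gamma,C\vee D}\qquad\quad
\frac{\vdash\Gamma,C\qquad\vdash D,\Delta}{\vdash\Gamma,C\wedge D,\Delta}
\]
where sequents are sets of occurrences of subformulae. The \emph{linking} of a
derivation is the pairing of letters made by its axioms. The following is
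known (see \cite{BCST96}, \cite{LS06} and \cite{H12}, and Sections 2 and 3 of
\cite{HH16} for the passage between rewiring and permutations).

\prop{Representation Theorem}{The arrows of $\Sa$ of type $A\vdash B$
correspond bijectively to the derivations of the sequent of that type, modulo
the equivalence generated by permuting two adjacent inferences. Two arrows have
the same graph iff their derivations have the same linking.}

In statements about algorithms, arrows are given by derivations. We write $k$
for the number of occurrences of $\bot$ in the sequent, and $c$ for the number
of occurrences of $\wedge$.

\section{Systems of constraints}

A \emph{system} consists of a finite set of \emph{symbols} and a set of
\emph{constraints}. Every symbol has arity 0, 1 or 2, and has that many
argument places, called \emph{slots}. Symbols of arity 0 are \emph{leaves}. A
constraint has one of the forms $x\in s$ and $s\sim s'$, where $x$ is a symbol
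and $s,s'$ are distinct slots.

A \emph{term} is a well-formed expression in which every symbol of the system
occurs exactly once. We write $T(s)$ for the subterm of $T$ that fills the
slot $s$. The constraint $x\in s$ holds in $T$ when $x$ occurs in $T(s)$. The
constraint $s\sim s'$ holds when $T(s)$ and $T(s')$ have a common leaf, that
is, when one is a subterm of the other. A term is \emph{valid} when all the
constraints hold in it.

An \emph{elementary context} has one of the forms $v(\hole)$, $v(\hole,Z)$ and
$v(Z,\hole)$. Its \emph{active} slot is the one holding $\hole$. A
\emph{context} is a possibly empty product of elementary contexts; thus
$CD[X]$ is obtained by putting $X$ in the hole of $D$, and the result in the
hole of $C$. A \emph{rotation} is a passage from $CEE'[X]$ to $CE'E[X]$, with
$E$ and $E'$ elementary. Two valid terms are \emph{equivalent} when they are
connected by rotations through valid terms. The equivalence classes are the
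\emph{classes} of the system.

A linking $R$ of a sequent determines a system $\Sigma_R$. Its leaves are the
pairs of $R$ and the occurrences of $\top$. The occurrences of $\bot$ and
$\vee$ are unary symbols, and those of $\wedge$ are binary. Represent an
occurrence of a literal by its pair in $R$, and any other subformula by its
main connective or constant. The constraints put the representatives of $C$
and $D$ in the only slot of $C\vee D$, and in the first and the second slot of
$C\wedge D$ respectively.

The tree of inferences of a derivation with linking $R$ is a valid term of
$\Sigma_R$. Conversely, a valid term becomes a derivation when we label each
subterm by the formulae introduced in it that are not used in it as immediate
subformulae. Permutations of adjacent inferences are exactly the rotations
between valid terms. So \emph{the arrows with linking $R$ correspond
bijectively to the classes of $\Sigma_R$}.

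\prop{Sliding Lemma}{Let $CED[X]$ be valid, where $E$ is elementary with
active slot $s$. If every constraint that mentions $s$ holds in $CDE[X]$, then
this term is valid and equivalent to $CED[X]$.}

\proof Move $E$ past the factors of $D$ one at a time. No slot other than $s$
loses a symbol, so the constraints that do not mention $s$ continue to hold.
At every stage $s$ contains $X$. Moreover, the slots inside $X$ and the slots
containing $X$ are the same at all stages. So a constraint on $s$ that holds
at the end holds throughout. \qed

\section{Reduction to frames}

Let $t$ be a slot of $v$ and let $a$ be a leaf, and suppose there is no
constraint $x\in t$ with $x\neq a$. The system $\Sigma/(t,a)$ is obtained from
$\Sigma$ as follows. Delete $a$ and $t$, so that the arity of $v$ drops by
one. Drop $a\in t$, and replace every other constraint of the form $a\in s$ or
$t\sim s$ by $v\in s$.

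The valid terms of $\Sigma/(t,a)$ are the valid terms $T$ of $\Sigma$ with
$T(t)=a$, with that argument suppressed. The rotations between such terms are
the same in the two systems. We therefore have a map from the classes of
$\Sigma/(t,a)$ onto those classes of $\Sigma$ that contain a term with
$T(t)=a$. When $a\in t$ is a constraint, and no other constraint mentions $t$,
we call the passage to $\Sigma/(t,a)$ a \emph{contraction}.

\prop{Contraction Lemma}{For a contraction, this map is a bijection between
the classes of $\Sigma/(t,a)$ and all the classes of $\Sigma$.}

\proof A valid term has the form $T=CED[a]$, where $t$ is the active slot of
$E$. Put $T^\flat=CDE[a]$. By the Sliding Lemma, $T^\flat$ is valid and
equivalent to $T$, so the map is onto.

It remains to show that if valid terms $T$ and $U$ differ by a rotation, then
$T^\flat$ and $U^\flat$ are equivalent in $\Sigma/(t,a)$. If $v$ is not one of
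the two rotated symbols, then $T^\flat$ and $U^\flat$ differ by a rotation of
the same two symbols. If $v$ is rotated with $t$ active, then
$T^\flat=U^\flat$. Otherwise, up to symmetry,
\[
T=C[v(D[a],E'[X])],\qquad U=CE'[v(D[a],X)].
\]
Then $T^\flat=CD[v(a,E'[X])]$ and $U^\flat=CE'D[v(a,X)]$. Both are valid, so
sliding $E'$ leads from the second to the first, with $a$ filling $t$
throughout. \qed

Let now $u$ be a unary symbol with slot $\sigma$, and let $O$ be the set of
slots $s$ for which $u\in s$ is a constraint. Suppose that $\sigma\notin O$,
as is the case when there is a valid term. To \emph{eliminate} $u$, delete $u$
and all the constraints that mention $u$ or $\sigma$, and add for every
$s\in O$ the following constraints:
\begin{itemize}
\item[] $x\in s$, whenever $x\in\sigma$ was a constraint;
\item[] $s\sim s'$, whenever $s'\neq s$ and either $s'\in O$ or
$\sigma\sim s'$ was a constraint.
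\end{itemize}
Call the resulting system $\Sigma-u$.

\prop{Elimination Lemma}{Erasing $u$ from terms induces a bijection between
the classes of $\Sigma$ and those of $\Sigma-u$.}

\proof Erasing $u$ preserves validity, and it turns a rotation into a rotation
or an identity.

Let $U$ be a valid term of $\Sigma-u$. Call a subterm $Y$ of $U$ a
\emph{place} if replacing it by $u(Y)$ gives a valid term of $\Sigma$. This
means that $Y$ is a subterm of $U(s)$ for every $s\in O$, that it contains $x$
for every constraint $x\in\sigma$, and that it shares a leaf with $U(s')$ for
every constraint $\sigma\sim s'$. The subterms $U(s)$ for $s\in O$ are nested.
Let $Y_U$ be the smallest of them, or $U$ itself if $O$ is empty. Then $Y_U$
is a place, and every place is a subterm of it. So $U$ has valid lifts, and by
the Sliding Lemma they are all equivalent.

It remains to lift a rotation between valid terms $U=CEE'[X]$ and
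$U'=CE'E[X]$. Every slot other than the active slots of $E$ and $E'$ contains
the same symbols in $U$ and $U'$. If neither active slot is in $O$, insert $u$
at $Y_U$ and at $Y_{U'}$. If the active slot of $E'$ is in $O$, then $Y_U$ is
a subterm of $X$. It is a place in $U'$ too, since both active slots contain
$X$ in both terms; insert $u$ there. The remaining case is symmetric. In each
case the two lifts differ by a rotation. \qed

A \emph{frame} is a system without unary symbols. Its \emph{ports} are its
slots and its leaves, and we put $T(a)=a$ for a leaf $a$. We \emph{join} two
ports by an \emph{edge} as follows: $s$ to $s'$ for a constraint $s\sim s'$;
$a$ to $s$ for a constraint $a\in s$ with $a$ a leaf; and both slots of $v$ to
$s$ for a constraint $v\in s$ with $v$ binary. A term $T$ is valid iff $T(p)$
and $T(q)$ have a common leaf whenever $p$ and $q$ are joined. So we may take
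the edges as the constraints. In particular, \emph{no edge joins ports of
disjoint subterms of a valid term}.

Given an arrow $f$ with linking $R$, contract $\Sigma_R$ as long as possible,
and then eliminate all unary symbols, making all choices by some fixed rule.
The result is the \emph{frame of $f$}. It depends only on the type and the
graph of $f$, and the number $z$ of its leaves is the \emph{rank} of that
graph.

\prop{Reduction Lemma}{The fibre of $f$ corresponds bijectively to the set of
classes of the frame of $f$. The frame, and a valid term representing $f$, can
be computed in polynomial time. The rank satisfies $z\leq c+1$ and
$z\leq\max(k,1)$.}

\proof The first two assertions follow from the preceding lemmas and their
proofs. A term has one more leaf than binary symbols, and no step creates
binary symbols, so $z\leq c+1$.

The system $\Sigma_R$ has no constraints $s\sim s'$, and exactly $k$ of its
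slots are mentioned by no constraint. Contraction preserves both facts.
Suppose that no contraction applies and that more than one symbol is left. In
a valid term every leaf $a$ fills some slot $t$, and the only constraint that
could mention $t$ is $a\in t$. Since no contraction applies, $t$ is one of the
$k$ unconstrained slots. So there are at most $k$ leaves, and elimination does
not change their number. \qed

For example, the frame of the identity of $\bot\wedge\bot$ has a binary symbol
$v$, two leaves $a$ and $b$, and no edges. Its classes are $\{v(a,b)\}$ and
$\{v(b,a)\}$. The triple dual of $p$ is $((\neg p\vee\top)\wedge\bot)\vee\top$.
The frame of its identity has three leaves $a,b,e$ and two binary symbols
$v,w$, whose first slots $v_1,w_1$ are subject to $a\in v_1$, $b\in w_1$ and
$v_1\sim w_1$. The valid terms are $v(w(b,a),e)$ and $w(v(a,b),e)$, and no
rotation relates them.

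A valid term of a frame has a \emph{twist} when it has two disjoint subterms
whose exchange gives a valid term.

\prop{Twist Lemma}{The two terms related by a twist are not equivalent.}

\proof Write a term in prefix notation, and let its \emph{sign} be the sign of
the resulting permutation of the symbols. Every subterm has odd length. So
exchanging two disjoint subterms changes the sign, whatever stands between
them.

A rotation in which both active slots are second slots exchanges two adjacent
words $vY$ and $wZ$ of even length, and so preserves the sign. Any other
rotation is brought to this form by exchanging the two arguments of $v$, or of
$w$, or of both, in each of the two terms. Hence it too preserves the sign.
\qed

\section{Tight terms}

In this section we work in a fixed frame. An \emph{orientation} calls one slot
of each binary symbol $v$ \emph{positive}, written $v^+$, and the other
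\emph{negative}, written $v^-$. We write $\ot{v}{A}{B}$ for the subterm with
$A$ in $v^-$ and $B$ in $v^+$. A \emph{bead} is an elementary context
$\ot{v}{\hole}{B}$. Every subterm is uniquely of the form $E_1\ldots E_m[e]$,
where the $E_i$ are beads and $e$ is a leaf. We call these \emph{its} beads
and its \emph{end}. The ports of a subterm or context are its leaves and the
slots of its symbols. The Sliding Lemma gives the following rule for valid
terms.
\begin{itemize}
\item[$(*)$] A bead $\ot{x}{\hole}{A}$ can be moved past a bead
$\ot{y}{\hole}{B}$ immediately inside it if $x^-$ is joined neither to $y^+$
nor to a port of $B$.
\end{itemize}

Let $K_T(v)$ be the set of symbols of $T(v^+)$. A term $U$ \emph{dominates} a
term $T$ when
\[
K_T(v)\subseteq K_U(v)\quad\mbox{for every binary symbol $v$.}
\]

\prop{End Lemma}{If $U$ dominates $T$, then $U(v^+)$ and $T(v^+)$ have the
same end for every $v$.}

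\proof Let $\hat v$ be the end of $T(v^+)$. The map $v\mapsto\hat v$ is
one-one, and $\hat v$ occurs in $U(v^+)$. We show by induction that the end of
any subterm of $U$ is its only leaf not of the form $\hat x$ with $x$ in that
subterm. Consider $\ot{w}{A}{B}$. The leaf $\hat w$ is in $B$, and it is not
$\hat x$ for any $x$ in $B$, so it is the end of $B$. The only leaf left over
is therefore the end of $A$. This proves the claim, and the lemma with it.
\qed

\prop{Domination Lemma}{If $T$ and $U$ are valid and $U$ dominates $T$, then
$U$ is equivalent to $T$.}

\proof Suppose first that $K_U(v)\neq K_T(v)$ for some $v$, and take such a
$v$ with $K_U(v)$ minimal. Then $K_U(x)=K_T(x)$ for all $x$ in $U(v^+)$. Call
a bead $\ot{x}{\hole}{B}$ of $U(v^+)$ \emph{foreign} if $x\notin K_T(v)$. The
other beads, and the end $\hat v$, consist of symbols of $K_T(v)$.

For a foreign bead, $T(x^+)$ and $T(v^+)$ are disjoint. Otherwise we would
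have $v\in K_T(x)=K_U(x)$, although $x$ is inside $U(v^+)$. So no edge joins
$x^+$ or a port of $B$ to $v^+$ or to a port of $T(v^+)$. By $(*)$ we can
bring the foreign beads outside the other beads, and then slide $v$ past them.
This makes $K_U(v)$ equal to $K_T(v)$ and changes no other set $K_U(x)$.

We may thus assume that $K_U(v)=K_T(v)$ for all $v$. Then $U$ and $T$ differ
only in the order of beads, in the whole term and within positive slots.
Suppose the bead of $y$ is immediately inside the bead of $x$ in $U$, while
their order in $T$ is the opposite. Then $T(x^-)$ and $T(y^+)$ are disjoint,
so $(*)$ applies. Sorting by such steps turns $U$ into $T$. \qed

Let $X=E_1\ldots E_m[e]$ fill a slot $s$. A \emph{split of $X$ at $s$} is a
partition of the ports of $X$ into a \emph{near} part, which may be empty, and
a nonempty \emph{far} part, such that:
\begin{itemize}
\item[(1)] no far port is joined to $s$ or to a near port;
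\item[(2)] the ports of each $E_i$ lie in a single part, with at most one
\emph{exceptional} bead $\ot{w}{\hole}{B}$, for which $w^-$ and $e$ lie in one
part, while $w^+$ and the ports of $B$ lie in the other.
\end{itemize}
A split can be found in polynomial time if there is one. For each choice of
exceptional bead, or of none, glue together the ports that (2) keeps together,
and look for a connected component not joined to $s$.

A term, subterm or bead is \emph{tight} when, for every binary symbol $v$ in
it, the subterm filling $v^+$ has no split at $v^+$.

\prop{Stability Lemma}{If $T$ is valid and tight, then every term equivalent
to $T$ dominates $T$.}

\proof Let $U=CEE'[X]$ be valid and dominate $T$, and let $U'=CE'E[X]$ be
valid. The only slot that loses symbols is the active slot of $E$. So if $U'$
does not dominate $T$, then this slot is some $v^+$, and $K_T(v)$ is not
contained in $X$.

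Let $w$ be the symbol at the root of $E'$, and let $Y$ fill its inactive slot.
Call a port of $T(v^+)$ near if it is a port of $X$ or the active slot of
$E'$. Call it far if it is a port of $Y$ or the inactive slot of $E'$. There
is a far port, because $K_T(v)$ is not contained in $X$. Condition (1) holds
because $U$ and $U'$ are valid.

Consider a bead of $T(v^+)$ with root $x\neq w$. The symbol $x$ lies in $X$ or
in $Y$, and $K_T(x)\subseteq K_U(x)$ lies there with it. So this bead is in a
single part. If $w\in K_T(v)$, then $w$ is the root of a bead of $T(v^+)$.
Otherwise we would have $w\in K_T(x)\subseteq K_U(x)$ for some $x$ in
$U(v^+)$, whereas $w$ is the root of $U(v^+)$. Then $K_T(w)$ is contained in
$U(w^+)$, and by the End Lemma $\hat v$ is in $U(w^-)$. So (2) holds too, and
$T(v^+)$ has a split at $v^+$. This contradicts tightness. \qed

We must now produce tight terms. The orientation is chosen as we go.

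\prop{Tightening Lemma}{Let $\ot{v}{Z}{X}$ be a subterm of a valid term, with
$X$ tight. By rotations through valid terms, and reorientation of symbols of
$X$, it can be transformed into $C[\ot{v}{Z}{X'}]$, where $C$ and $X'$ are
made of the symbols of $X$ and depend only on $X$ and $v^+$, so that one of
the following holds:
\begin{itemize}
\item[\rm(a)] $C\,\ot{v}{\hole}{X'}$ is a product of tight beads;
\item[\rm(b)] $C=DQ$, and the context $Q\,\ot{v}{\hole}{X'}$ has a subterm
$P$, not containing the hole, such that no edge joins a port of $P$ to a port
of this context outside $P$.
\end{itemize}}

\proof We use induction on the size of $X$. If $X$ has no split at $v^+$, then
(a) holds with $C$ empty. Otherwise take a split, and let $e$ be the end of
$X$. By $(*)$, beads lying in different parts can be interchanged. Reordering
the beads of $X$ does not affect their tightness.

\emph{Suppose there is no exceptional bead.} Let $N$ and $F$ be the products
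of the near and of the far beads, each in the original order. If $e$ is far,
rearrange $X$ into $NF[e]$. Then (b) holds with $C$ empty and $P=F[e]$. If $e$
is near, then $F$ is not empty. Rearrange $X$ into $FN[e]$, and slide $v$ past
$F$ to obtain $F[\ot{v}{Z}{N[e]}]$. Apply the induction hypothesis to $N[e]$,
and prefix $F$ to the result.

\emph{Suppose there is an exceptional bead} $W=\ot{w}{\hole}{B}$. Let $C^+$
and $C^-$ be the products of the other beads lying in the part of $w^+$ and of
$w^-$ respectively. By $(*)$ we can rearrange $X$ into $C^+WC^-[e]$. If $w^+$
is far, slide $v$ past $C^+W$, and apply the induction hypothesis to $C^-[e]$
as before.

If $w^-$ is far, slide the factors of $C^+$, innermost first, into the slot
$w^+$, and then slide $v$ there too. Condition (1) permits these moves. We
obtain
\[
\ot{w}{A}{\ot{v}{Z}{Y}},\qquad\mbox{where $A=C^-[e]$ and $Y=C^+[B]$.}
\]
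Both $A$ and $Y$ are tight and smaller than $X$. The induction hypothesis
transforms $\ot{v}{Z}{Y}$ into some $Z_1=C_1[\ot{v}{Z}{X'}]$. If it gives (b),
then (b) holds for $X$ as well.

Suppose it gives (a). Reverse the orientation of $w$, so that our subterm
reads $\ot{w}{Z_1}{A}$. The induction hypothesis, applied to $w$ and $A$,
transforms this into $C_2[\ot{w}{Z_1}{A'}]$. Put
$C=C_2\,\ot{w}{\hole}{A'}\,C_1$. If this second application gives (a), then
(a) holds for $X$. If it gives (b), then its subterm $P$ is made of symbols of
$A$. The ports of $P$ are then far, so they are joined to no port of $C_1$ or
$X'$, and to neither slot of $v$. Hence (b) holds for $X$. \qed

\section{Exact Coherence}

\prop{Dichotomy Theorem}{A valid term of a frame can be transformed in
polynomial time into an equivalent term that either has a twist or is tight
for some orientation.}

\proof We treat the subterms from the leaves to the root, and stop if a twist
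appears. Consider $v(X_1,X_2)$, where $X_1$ and $X_2$ have already been made
tight. The Tightening Lemma can be applied with either slot of $v$ as $v^+$.
If one of the two choices gives (a), we obtain a product of tight beads
applied to $X_2$ or to $X_1$, and this is tight.

Suppose both choices give (b). Performing the two transformations in
succession, we obtain
\[
D_1Q_1D_2Q_2[v(X_1',X_2')],
\]
where $D_i$, $Q_i$ and $X_i'$ are made of the symbols of $X_i$. No port of
$X_1$ is joined to a port of $X_2$. So we can slide the factors of $Q_1$ past
$D_2$, and obtain $D_1D_2[Y]$ with $Y=Q_1Q_2[v(X_1',X_2')]$.

The subterms $P_1$ and $P_2$ given by (b) are disjoint subterms of $Y$, and no
edge joins a port of $P_i$ to a port of $Y$ outside $P_i$. An edge from $P_i$
to a port outside $Y$ goes to a slot that contains the whole of $Y$. Hence
exchanging $P_1$ and $P_2$ preserves validity, and we have a twist.

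In the proof of the Tightening Lemma, the recursive calls are made on disjoint
proper parts of $X$. So the whole procedure takes polynomial time. \qed

\prop{Exact Coherence}{An arrow $f$ of $\Sa$ is determined by its graph iff it
is represented in its frame by a term that, for some orientation, is tight and
is dominated by every valid term. More generally, if $f$ is represented by a
tight term $T$, then a valid term represents $f$ iff it dominates $T$.}

\proof The second assertion is the conjunction of the Domination and Stability
Lemmas. It gives the first assertion from right to left. Conversely, suppose
that $f$ is determined by its graph, so that its frame has a single class. By
the Twist Lemma no valid term has a twist. The Dichotomy Theorem therefore
gives a tight term representing $f$, and by the Stability Lemma every valid
term dominates it. \qed

The two examples of Section 4 show the two ways in which the criterion can
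fail. For $\bot\wedge\bot$ there is a twist. For the triple dual, with first
slots positive, both valid terms are tight and neither dominates the other.

\prop{Corollary}{Given arrows $f$ and $g$ of the same type, one can in
polynomial time either find a term with a twist that represents $f$, or decide
whether $f=g$.}

\proof Compare the graphs. If they agree, apply the Dichotomy Theorem to $f$,
and test domination if the result is tight. \qed

\section{Factorial Coherence}

Next we bound the number of classes of an arbitrary frame, with or without
twists. Fix a frame that has a valid term. An edge between slots $s$ and $s'$
is \emph{reversible} when $T(s)$ is a subterm of $T(s')$ for some valid $T$,
and $U(s')$ is a subterm of $U(s)$ for some valid $U$.

\prop{Orientation Lemma}{There is an orientation in which no reversible edge
joins two positive slots.}

\proof Write $\bar s$ for the other slot of the symbol to which $s$ belongs.
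Draw an arc from $s$ to $\bar s'$ whenever a reversible edge joins $s$ and
$s'$. We claim that the resulting directed graph is acyclic.

A cycle would contain a path $s_0\to s_1\to\cdots\to s_n$ in which
$s_0,\ldots,s_{n-1}$ belong to distinct symbols $v_0,\ldots,v_{n-1}$, and
$s_n$ belongs to $v_0$. Here $s_i$ is joined to $\bar s_{i+1}$, and $n\geq2$,
since no edge joins slots of the same symbol.

Take any valid term. If slots of two symbols are joined, then one of the
symbols lies inside the joined slot of the other. Let $v_i$ be one of our
symbols nearest to the root. Going round the cycle of symbols, we find that
all the others lie in one and the same slot of $v_i$. So both edges at $v_i$
use that slot. For $i\neq0$ these edges use $\bar s_i$ and $s_i$. Hence $i=0$,
and $v_1$ lies inside $s_0$. This holds in every valid term, so the edge
between $s_0$ and $\bar s_1$ is not reversible, a contradiction.

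Order the slots linearly so that all arcs go forward, and let $v^+$ be the
later slot of $v$. If a reversible edge joined positive slots $s$ and $s'$, we
would have $s<\bar s'<s'<\bar s<s$. \qed

\prop{Leaf Lemma}{If the frame has at least two leaves, then it has a slot $t$
such that every class contains a term in which $t$ is filled by a leaf.}

\proof Take the orientation just obtained, and a valid term $T_0$. Starting
from the root of $T_0$, follow positive slots until a leaf $a$ is reached. Let
$t$ be the last of these slots, and $v$ its symbol. A port joined to $t$ is
either $a$ or an earlier slot $s$ on this path. In the second case the edge
joins two positive slots, so it is not reversible. Hence $s$ contains $v$ in
\emph{every} valid term.

Now let $T$ be any valid term. Choose a leaf $b$ of $T(t)$, taking $b=a$ if
$a$ is joined to $t$. Write $T=CED[b]$, where $t$ is the active slot of $E$.
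All the edges at $t$ hold in $CDE[b]$, and the Sliding Lemma applies. \qed

\prop{Factorial Coherence}{At most $z!$ arrows of $\Sa$ of a given type have a
given graph of rank $z$. In particular, at most $\min(k,c+1)!$ arrows of a
given type have the same graph. For every $n\geq1$ there is a fibre with
exactly $n!$ arrows for which $z=k=c+1=n$.}

\proof We show by induction on $z$ that a frame $\Phi$ with $z$ leaves has at
most $z!$ classes. This is clear if $z=1$, or if there is no valid term.
Otherwise take the slot $t$ of the Leaf Lemma. Every class of $\Phi$ is the
image of a class of $\Phi/(t,b)$ for one of at most $z$ leaves $b$.
Eliminating the only unary symbol of $\Phi/(t,b)$ gives a frame with $z-1$
leaves and the same number of classes. So $\Phi$ has at most $z\cdot(z-1)!$
classes. The Reduction Lemma now gives both bounds.

For the last assertion, let $A$ be the conjunction of $n$ copies of $\bot$,
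associated to the left. The type $A\vdash A$ has a single graph, and
$k=c+1=n$. The case $n=1$ is clear, and for $n\geq2$ no contraction applies.
The frame has $n$ leaves and binary symbols $v_1,\ldots,v_{n-1}$. Its only
constraints put each $v_j$ in the first slot of $v_{j+1}$. These determine the
shape of a valid term and leave the leaves free, so there are $n!$ valid
terms. A rotation changes which of two symbols is inside the other, so no two
of these terms are equivalent. \qed

The $\Sa^c$ Coherence of \cite{DP06} is a case of this theorem. Composition
with isomorphisms preserves the sizes of fibres, so suppose that each of $A$
and $B$ is constant-free, or $\top$, or $\bot$. Then $k\leq1$, except for the
type $\top\vdash\bot$, which has no arrows. So every fibre has one element.

\prop{Corollary}{Whether two arrows are equal, and how many arrows their
fibres contain, can be computed in time $n^{O(1)}+(2z-2)!\,z^{O(1)}$, where
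$n$ is the size of the input and $z$ is the larger of the two ranks.}

\proof Compare the graphs, and pass to the frames. A frame with $z$ leaves has
$\frac1z\binom{2z-2}{z-1}\,z!\,(z-1)!=(2z-2)!$ terms. List the valid ones, and
compute the connected components under rotation. \qed

\section{The complexity of coherence}

Exact Coherence quantifies over all valid terms. We show that this cannot be
avoided. Derivability with units is NP-hard \cite{LW94}, so we take care to
prove hardness even when an arrow of the type is supplied.

\prop{Realization Lemma}{Given a frame $\Phi$ and a valid term, one can
construct in polynomial time an arrow of some type $\top\vdash B$ such that
all arrows of this type have the same graph, and correspond bijectively to the
classes of $\Phi$.}

\proof Take a letter $p_{a,s}$ for each edge between a leaf $a$ and a slot
$s$, and a letter $q$ for each edge between two slots. For a leaf $a$ joined
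to $s_1,\ldots,s_m$, put
\[
L_a=(\ldots(\top\wedge p_{a,s_1})\wedge\ldots)\wedge p_{a,s_m}.
\]
For a slot $s$, let $M_s$ be the disjunction of $\bot$, of all the
$\neg p_{a,s}$, and of one formula for each edge between $s$ and another slot.
That formula is $q\wedge\bot$ at one end of the edge, and $\neg q$ at the
other. Let $B$ be the disjunction of all the $L_a$, and of $M_s\wedge M_{s'}$
for each binary symbol with slots $s$ and $s'$. Every letter occurs twice, so
there is only one linking $R$.

In $\Sigma_R$, contract each conjunction of $L_a$ twice, beginning with the
innermost. This turns $L_a$ and its axioms into a single leaf. Contract the
first slot of each $q\wedge\bot$, which makes this conjunction a unary symbol.
Eliminating the disjunctions and the occurrences of $\bot$ leaves that symbol
constrained to lie in the slots at the two ends of its edge. Eliminating it
produces the edge. So we arrive at $\Phi$. The Contraction and Elimination
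Lemmas give the bijection, and they lift the given term to a derivation. \qed

We use frames that encode scheduling. A \emph{plan} has \emph{jobs}
$o_1,\ldots,o_N$, whose order as listed is called \emph{standard}, and
\emph{tokens} $0,\ldots,N$. Token $0$ has the single \emph{condition}
$A_0=\emptyset$. For $i\geq1$, token $i$ is the token \emph{of} $o_i$. It has
a first condition $A_i$, with $o_i\in A_i\subseteq\{o_1,\ldots,o_i\}$, and
possibly a nonempty second condition $B_i\subseteq\{o_{i+1},\ldots,o_N\}$. A
set $S$ of jobs \emph{releases} a token when it includes one of its
conditions. Put
\[
\varphi(S)=\#\{i\geq1 : S\mbox{ releases token }i\}-|S|.
\]
An ordering of the jobs is \emph{feasible} when $\varphi\geq0$ on all its
initial segments. The set $\{o_1,\ldots,o_j\}$ releases exactly the tokens
$0,\ldots,j$, so the standard order is feasible.

The frame of a plan has a binary symbol for each job $o$, with slots $o^-$ and
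$o^+$. All the slots $o^+$ are joined to one another. A token $i$ with one
condition contributes a leaf $a_i$, joined to $o^+$ for $o\in A_i$. A token
$i$ with two conditions contributes leaves $a_i,b_i$ and a binary symbol $r_i$
with slots $\alpha_i,\beta_i$. We join $\alpha_i$ to $a_i$ and to $o^+$ for
$o\in A_i$. We join $\beta_i$ to $b_i$ and to $o^+$ for $o\in B_i$.

\prop{Scheduling Lemma}{A valid term of the frame of a plan can be found in
polynomial time. If only the standard order is feasible, there is no other
valid term. If $\varphi>0$ on an initial segment of some feasible ordering,
then some valid term has a twist.}

\proof Given a feasible ordering, build a term along one branch, starting with
$a_0$ \emph{available}. Each job $o$ in turn takes an unused available leaf
into $o^-$, and the branch continues in $o^+$. When a token $i$ with one
condition is released, $a_i$ becomes available. When a token with two
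conditions is first released, say through $A_i$, put $r_i$ next on the branch
with $a_i$ in $\alpha_i$, continue in $\beta_i$, and make $b_i$ available. For
$B_i$ proceed symmetrically. By feasibility a leaf is always at hand, and one
is left to end the branch. The resulting term is valid. If $\varphi>0$ at some
point, then two unused leaves are available together, and exchanging them is a
twist.

Conversely, let $T$ be valid. The jobs lie on one branch, in some order
$\pi_1,\ldots,\pi_N$, each inside the positive slots of the earlier ones. Put
$W_j=T(\pi_j^-)$ for $j\leq N$, and $W_{N+1}=T(\pi_N^+)$. The paths to leaves
of different $W_j$ part at a job, whereas the paths to $a_i$ and $b_i$ part at
$r_i$. So no token has leaves in two of the $W_j$. As there are $N+1$ tokens,
each $W_j$ has leaves of exactly one token.

That token is released by $\{\pi_1,\ldots,\pi_{j-1}\}$. This is clear if it
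has one condition. Suppose it has two, and that $b_i$ is in $W_j$. Then either
$r_i$ is in $W_j$, or $r_i$ is on the branch before $W_j$ and the branch
continues in $\beta_i$. In both cases $T(o^+)$ can share a leaf with
$T(\alpha_i)$ only for $o$ among $\pi_1,\ldots,\pi_{j-1}$. So these jobs
include $A_i$. Symmetrically, if $a_i$ is in $W_j$, they include $B_i$. It
follows that $\pi$ is feasible.

If $\pi$ is standard, then by induction the token of $W_{i+1}$ is $i$. If this
token has two conditions, then $B_i$ is not included in $\{o_1,\ldots,o_i\}$,
so $a_i$ is not in $W_{i+1}$. Hence $b_i$ is in $W_{i+1}$, and $r_i$ is on the
branch before $o_{i+1}$. It comes after $o_i$, because $o_i\in A_i$. This
fixes the position of every symbol. \qed

\prop{Complexity Theorem}{The following problems are coNP-complete: whether a
given arrow of $\Sa$ is determined by its graph, and whether $G$ is one-one on
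the arrows of a given type. The second problem remains coNP-hard when an arrow
of that type is supplied.}

\proof A certificate for a negative answer is a pair of derivations with the
same linking, the first being the given one in the first problem. To check it,
pass to valid terms of their frame, and apply the Dichotomy Theorem to the
first term. Accept if a twist is found, or if the second term does not
dominate the tight term obtained. By the Twist Lemma and Exact Coherence,
acceptance implies that the fibre has at least two arrows. Moreover,
derivations of distinct arrows with the same graph are always accepted. So
both problems are in coNP.

For hardness, let $H$ be a graph with $n$ vertices, in which we seek a clique
of size $m\geq2$. By adding isolated vertices we may assume that $n>2m$. Put
\[
d=m^2,\qquad \ell=d(2m-1),\qquad \psi(j)=\ell(j+1)-1-dj(j-1),\qquad
b=\psi(m)-\tbinom m2 .
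\]
Since $\psi(j+1)-\psi(j)=d(2m-1-2j)$, we have $\psi(j)\leq\psi(m)-d\leq b$ for
$j\neq m$. In particular $b\geq\psi(0)\geq1$.

For each vertex take a \emph{group} of $\ell$ \emph{keys}. Form a list
$K_1,\ldots,K_q$ in which the union of any two groups occurs $2d$ times, and
once more if the two vertices are adjacent. For a set $S$ of keys put
$h(S)=\#\{i:K_i\subseteq S\}-|S|$. If $S$ includes exactly $j$ groups, whose
vertices span $e$ edges, then
\[
h(S)=dj(j-1)+e-|S|.
\]
Call a sequence of distinct keys \emph{good} if $h\geq-b$ on all its initial
segments and $h\geq1$ on the whole sequence.

If $H$ has an $m$-clique, list all the keys group by group, beginning with the
clique. An initial segment with $j$ complete groups has $h\geq e-\psi(j)\geq-b$.
On the set of all keys, $h\geq dn(n-2m)\geq1$. So this sequence is good.

Conversely, take a good sequence. A set with $j\leq m$ complete groups has
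$h\leq(2d+1)\binom j2-\ell j\leq0$, so the sequence completes more than $m$
groups. Just before it completes the $(m+1)$st, it has $m$ complete groups and
at least $\ell(m+1)-1$ keys. Then $-b\leq h\leq e-\psi(m)$, whence
$e\geq\binom m2$. So $H$ has an $m$-clique.

We now define a plan. Its jobs, in standard order, are
\[
\underbrace{y_1,\ldots,y_{b+1},g}_{I},\quad
\mbox{a block $J$ of $b+q+2$ jobs},\quad
x_1,\ldots,x_q,\quad\mbox{the keys},\quad\omega .
\]
For a job in $I\cup J$, the first condition of its token consists of all the
jobs up to and including it. For a later job, it consists of $J$, that job and
its immediate predecessor. The token of each $y_i$ has the second condition
$\{\omega\}$, and the token of $x_i$ has the second condition $K_i$. There are
no other second conditions.

Suppose $H$ has an $m$-clique. Take $\omega$ first, then all the keys in a
good sequence, and then the remaining jobs in standard order. We have
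$\varphi(\{\omega\})=b>0$, and $\varphi=b+h\geq0$ while the keys are taken.
While $I$ and $J$ are taken, $\varphi\geq h(\mbox{all keys})-1\geq0$. Once $J$
is complete, all tokens are released except possibly that of the first key in
the standard order. So $\varphi\geq0$ to the end, and the ordering is
feasible. By the Scheduling and Twist Lemmas, the frame has at least two
classes.

Suppose conversely that some nonstandard ordering is feasible. Let $S_0$ be
its longest initial segment that agrees with the standard order, and let $o$
be the next job. Since $\varphi(S_0)=0$, the job $o$ must release a new token,
whose own job is outside $S_0$. It cannot do so through a first condition, for
that would be the condition of the token of $o$, and the predecessor of $o$ is
not in $S_0$. It cannot do so through some $K_i$, for then $x_i\notin S_0$, so
$S_0$ contains no key, while $|K_i|\geq2$. Hence $o=\omega$, and $S_0$ is a
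proper subset of $I$.

Consider the initial segments $S$ that contain $\omega$ but do not include
$I$. They release no token of $g$ or of a job in $J$, and a token released
through its first condition has its own job in $S$. So if $J\subseteq S$, then
$\varphi(S)\leq(b+1)+q-|J|<0$, which is impossible. Therefore, apart from
token $0$, the set $S$ releases only the tokens of the $y_i$, and the tokens
of those $x_i$ for which $K_i\subseteq S$. This gives
\[
0\leq\varphi(S)\leq b-|S\cap I|+h(S\cap\mbox{keys}).
\]
So $h\geq-b$ for all these segments. For the last of them $|S\cap I|=b+1$, and
so $h\geq1$. The keys taken up to that point form a good sequence, and $H$ has
an $m$-clique.

Thus the frame of the plan has exactly one class iff $H$ has no $m$-clique.
The construction takes polynomial time, and the Realization Lemma turns it
into an instance of both problems. \qed

\end{document}
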